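# The fully nonlinear Yamabe problem with non-umbilic boundary

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected manifold with nonempty boundary. Let $A_g$ be its Schouten tensor and $\nu$ the inward unit normal. Let $\kappa_g\in\mathbb R^{n-1}$ be the principal curvatures of $\partial M$, positive for a ball, and $h_g$ their mean. Put $\mathbf 1=(1,\dots,1)$. For $\tilde g=e^{-2u}g$,
$$A_{\tilde g}=U:=\nabla^2u+du\otimes du-\tfrac12|\nabla u|^2g+A_g,\qquad \kappa_{\tilde g}=e^u(\kappa_g+u_\nu\mathbf 1).$$

Write $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. A *curvature function* in $m$ variables is a pair $(f,\Gamma)$ such that:

- $\Gamma\subset\mathbb R^m$ is an open convex symmetric cone with $\Gamma_m\subset\Gamma\subset\Gamma_1$;
- $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, with $\partial_if>0$, $f|_{\partial\Gamma}=0$ and $f(\mathbf 1)=1$.

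We apply $f$ and $\Gamma$ to symmetric tensors through their eigenvalues. For $\Gamma\subset\mathbb R^n$ put
$$\Gamma'=\{\kappa\in\mathbb R^{n-1}:(\kappa,N)\in\Gamma\text{ for some }N\}.$$
This cone contains the positive cone, and $\Gamma_k'=\Gamma_{k-1}$. We shall use the condition
$$(n-2)\lambda_i+\sigma_1(\lambda)\ge0\quad\text{for all }\lambda\in\Gamma\text{ and all }i.\tag{R}$$
It says that $A_g\in\Gamma$ implies $\mathrm{Ric}_g\ge0$. It holds if $\Gamma\subset\Gamma_k$ with $k\ge n/2$ [GVW].

### Previous results

Jin, Li and Li [JLL] studied the problem
$$f(A_{\tilde g})=\varphi,\quad A_{\tilde g}\in\Gamma\ \text{ in }M,\qquad h_{\tilde g}=h_0\ \text{ on }\partial M,\tag{1}$$
assuming $A_g\in\Gamma$, $h_g\ge0$ and umbilic boundary. Their Theorem 1.1 treats $\varphi=1$, $h_0=0$ on locally conformally flat manifolds. Their Theorem 1.2 treats all positive $\varphi,h_0$ when $\Gamma\subset\Gamma_k$, $k>n/2$, and $g$ is locally conformally flat near $\partial M$. Its proof sets aside the conformal class of the hemisphere $S^n_+$.

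For umbilic boundaries, the locally conformally flat theory was developed further in [C1, LN1]. Estimates without conformal flatness are in [J, HS], and [HS] also gives existence results with $h_0=0$. The case $n=4$, $k=2$ is treated in [C2, CW]. On closed manifolds, existence is known for $k>n/2$ [GV, TW] and for $k=n/2$ [LN2].

For non-umbilic boundaries, the best existence theorem I know is due to X. Chen and W. Wei [CW]. They solve (1) for $\sigma_2$, $n=3,4$ and $h_0\ge0$, provided that *no* boundary point is umbilic. For $n=3$ this forces $\chi(\partial M)=0$, so it excludes every metric on the ball. They also prove local Hessian estimates for $\sigma_2$. Jiang and Trudinger [JT] prove global Hessian estimates on Euclidean domains, under a convexity condition corresponding to (3) below.

### New results

**Theorem A.** *Let $(f,\Gamma)$ be a curvature function in $n$ variables satisfying (R), and let $(\mathfrak h,\Sigma)$ be a curvature function in $n-1$ variables. Assume either*

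1. *$\Sigma$ is the positive cone, or*
2. *$n\in\{3,4\}$ and $\Sigma\subset\Gamma'$.*

*Suppose $A_g\in\Gamma$, $\kappa_g\in\overline\Sigma$, and $(M,g)$ is not conformal to $S^n_+$. Then for all smooth positive $\varphi$ and $h_0$ there is a smooth metric $\tilde g=e^{-2u}g$ with*
$$f(A_{\tilde g})=\varphi,\quad A_{\tilde g}\in\Gamma\ \text{ in }M,\qquad \mathfrak h(\kappa_{\tilde g})=h_0,\quad\kappa_{\tilde g}\in\Sigma\ \text{ on }\partial M.\tag{2}$$
*The set of solutions $u$ is compact in $C^\infty(M)$.*

**Corollary.** *Assume (R), $A_g\in\Gamma$, $h_g\ge0$ and $\varphi,h_0>0$, and that $(M,g)$ is not conformal to $S^n_+$.*

*(a) If $\partial M$ is weakly convex, there is a conformal metric with $f(A_{\tilde g})=\varphi$ whose boundary is strictly convex and has Gauss–Kronecker curvature $h_0^{n-1}$.*

*(b) If $\partial M$ is umbilic, then (1) is solvable.*

*(c) If $n=3,4$ and $\Gamma=\Gamma_2$, then (1) is solvable with no further assumption on $\partial M$.*

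For (a), take $\mathfrak h=(\kappa_1\cdots\kappa_{n-1})^{1/(n-1)}$. On an umbilic boundary this is the mean curvature, which gives (b). For (c), take $\mathfrak h=\sigma_1/(n-1)$.

Thus [JLL, Theorem 1.2] holds without conformal flatness and at the endpoint $k=n/2$, and it is the umbilic case of a theorem on all convex boundaries. Part (c) removes the boundary hypothesis of [CW]; see Remark 7 for $h_0\ge0$.

The analytic basis is a local estimate, valid for every cone.

**Theorem B.** *Let $(f,\Gamma)$ be any curvature function, let $\mathcal O\subset M$ be relatively open, and let $\psi,\eta$ be smooth. Suppose $u\in C^4(\mathcal O)$ satisfies $|u|+|\nabla u|\le K$ and*
$$f(U)=\psi(x,u),\quad U\in\Gamma\ \text{ in }\mathcal O,\qquad u_\nu=\eta(x,u)\ \text{ on }\mathcal O\cap\partial M.$$
*Suppose that for some compact set $\mathcal K\subset\Gamma'$,*
$$\kappa_g+u_\nu\mathbf 1\in\mathcal K\quad\text{on }\mathcal O\cap\partial M.\tag{3}$$
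*Then $|\nabla^2u|\le C$ on each $\mathcal O'\Subset\mathcal O$. The constant depends only on $\Gamma,\mathcal K,K$, the distance from $\mathcal O'$ to $M\setminus\mathcal O$, and bounds for finitely many derivatives of $g,g^{-1},\psi,\eta$ in charts of a fixed size.*

The last theorem shows that the boundary hypotheses above are needed.

**Theorem C.** *(a) For each $n\ge3$ there is a smooth domain $M$ in the round sphere, with $h_g>0$, that has the following property. For every $(f,\Gamma)$ with $\Gamma\subset\Gamma_3$ and every smooth $\varphi>0$, problem (1) has no $C^2$ solution when $\max|h_0|$ is small enough.*

*(b) Let $2\le k\le n$ and $\kappa^0\in\mathbb R^{n-1}\setminus\overline{\Gamma_k'}$. There is a Euclidean domain with a boundary point $0$ at which $\kappa_g=\kappa^0$, and there are smooth solutions $u^\epsilon$ of*
$$\sigma_k(U)=e^{-2ku},\quad U\in\Gamma_k,\qquad u_\nu=\epsilon$$
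*in a fixed neighbourhood of $0$. They are bounded in $C^1$, but $u^\epsilon_{\nu\nu}(0)\to\infty$ as $\epsilon\downarrow0$.*

By (a), for $k\ge3$ both existence theorems of [JLL] become false if the word "umbilic" is simply deleted. Among the equations $\sigma_k$ with $k\ge n/2$, part (c) of the Corollary therefore covers exactly those for which it can be deleted. Part (b) shows that the cone in (3) is sharp for $\sigma_k$. Earlier counterexamples [LN3, CW] have negative mean curvature.

I do not address existence without (R), or the borderline case $\partial\Gamma'$ of (3).

## 2. Conventions

Near $\partial M$ we use Fermi coordinates $(x',x_n)$, where $x_n$ is the distance to $\partial M$. Greek indices are tangential. Put $\Pi=-\nabla^2x_n$ and $w_n=\langle\nabla w,\nabla x_n\rangle$. Orthonormal frames have $e_n=\nabla x_n$. A superscript $T$ denotes the tangential part.

Balls $B_r(x_0)$ are taken in $M$ and are small. A *cutoff* for $B_r(x_0)$ is a function $0\le\zeta\le1$ supported there, with $\zeta(x_0)=1$, $|\nabla^l\zeta|\le Cr^{-l}$ for $l\le2$, and $\zeta_\nu\ge0$. A suitable decreasing function of the coordinate distance to $x_0$ will do. If a ball misses $\partial M$, all terms involving $x_n$ are omitted from the test functions. All local estimates are uniform for the dilated metrics $\epsilon^{-2}g$, $\epsilon\le1$.

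For $W\in\Gamma$ let $F=(F^{ij})=(\partial f/\partial W_{ij})$ and $\mathcal T=\operatorname{tr}F$. The matrix $F$ is positive and commutes with $W$, and its eigenvalues are ordered oppositely to those of $W$. Homogeneity and concavity give
$$F^{ij}W_{ij}=f(W),\qquad F^{ij}B_{ij}\ge f(B)>0\ \ (B\in\Gamma),\qquad\mathcal T\ge1.\tag{4}$$
Averaging $W$ with its reflection in $e_n^\perp$ shows that $W^T\in\Gamma'$.

Suppose $H$ is symmetric and $|H-W|\le J$. Put $E=\sum_{\alpha<n}F^{ij}H_{i\alpha}H_{j\alpha}$. Then
$$|FH|\le C\big(\sqrt{\mathcal TE}+J\mathcal T+f(W)\big).\tag{5}$$
Indeed, $|FWe_\alpha|\le\sqrt{\mathcal TE}+J\mathcal T$. Since $FW$ is symmetric, this bounds all its entries except the $(n,n)$ entry. That entry is determined by $\operatorname{tr}(FW)=f(W)$.

We use two further standard results.

**Regularity.** If $u$ is bounded in $C^2$ and $f(U)\ge c>0$, the equation is uniformly elliptic and concave. The estimates of Evans–Krylov, Lieberman–Trudinger [LT] and Schauder then bound all derivatives locally, up to the boundary.

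**Liouville theorem** ([LL]; see also [CLL, Theorem 1.1]). Let $u$ be $C^2$. Suppose $e^{-2u}dx^2$ has $A\in\Gamma$ and constant $f(A)>0$, either on $\mathbb R^n$, or on $\overline{\mathbb R^n_+}$ with constant boundary mean curvature. Then $e^u=a_0+a_1|x-\bar x|^2$ with $a_0,a_1>0$.

## 3. Proof of Theorem B

Put $w=e^u$, $H=\nabla^2w$ and
$$W=wU=H-\frac{|\nabla w|^2}{2w}g+wA_g.$$
After renaming the data, $f(W)=\psi(x,w)$ and $w_\nu=\eta(x,w)$. Extend $\eta$ independently of $x_n$. Let
$$L=F^{ij}\nabla^2_{ij}-\mathcal Tw^{-1}\nabla_{\nabla w},$$
acting on tensors. Differentiate the equation once and twice, use concavity, and commute derivatives. For unit vectors $\xi$ this gives
$$|Lw|+|L\nabla w|\le C\mathcal T,\qquad (LH)(\xi,\xi)\ge\mathcal T\big(w^{-1}|H\xi|^2-C(1+|H|)\big).\tag{6}$$

In Steps 1 and 2 we assume $|H|\le\Lambda$ on the balls involved, where $\Lambda\ge1$. We put
$$T=r^{-2}+\sqrt\Lambda.$$

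**Step 1.** *If $0\le N\le\Lambda$ and $H(\nu,\nu)\le N$ on $B_r(x_0)\cap\partial M$, then*
$$H\le N\,dx_n^2+CTg\quad\text{at }x_0.\tag{7}$$

On $\partial M$ we have $H_{\alpha n}=\theta_\alpha$, where $\theta=(\eta_{x_\alpha}+\eta_ww_\alpha+\Pi_\alpha^\beta w_\beta)\,dx^\alpha$. Define
$$S=H+w_n\Pi-\theta\otimes dx_n-dx_n\otimes\theta-N\,dx_n^2.$$
The subtraction of the mixed terms follows [LTU]. The last term removes the normal direction from the maximum principle, at a cost that the quadratic term in (6) absorbs.

On $\partial M$, $S$ is block diagonal and $S(\nu,\nu)\le0$. Its tangential block is the intrinsic Hessian of $w$ on the level sets of $x_n$:
$$S_{\alpha\beta}=\partial_{\alpha\beta}w-\bar\Gamma_{\alpha\beta}^\gamma\partial_\gamma w.$$
The boundary condition therefore gives
$$\partial_nS_{\alpha\beta}=\eta_wS_{\alpha\beta}+O(1)\quad\text{on }\partial M.\tag{8}$$
The tensor $S-H+N\,dx_n^2$ is affine in $\nabla w$, with coefficients smooth in $(x,w)$. Hence (6) gives $|L(S-H)|\le C\Lambda\mathcal T$.

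Maximize $\zeta^2e^{\beta x_n}S(\xi,\xi)$ over unit vectors $\xi$, where $\zeta$ is a cutoff and $\beta$ is a large fixed constant. We may assume $m:=S(\xi,\xi)\ge1$ at the maximum.

Suppose the maximum lies on $\partial M$. Then $\xi$ is tangential. Extend it with constant coefficients. By (8), the normal derivative of $\log\big(\zeta^2e^{\beta x_n}S(\xi,\xi)/|\xi|^2\big)$ is at least $\beta-C>0$. This is impossible.

So the maximum is interior. Extend $\xi$ by radial parallel transport. Since $H(\xi,\xi)\ge m-C$, we get $Lm\ge\mathcal T(cm^2-C\Lambda)$. The first and second derivative tests give $Lm\le C\mathcal Tm(r\zeta)^{-2}$. Thus $\zeta^2m\le CT$, which proves (7).

**Step 2.** *If $x_0\in\partial M$ and $|H|\le\Lambda$ on $B_{2r}(x_0)$, then $H(\nu,\nu)(x_0)\le CT$.*

Center the coordinates at $x_0$. Put $Y=w_n-\eta(x,w)$, which vanishes on $\partial M$.

First suppose $\Gamma'\ne\mathbb R^{n-1}$. Convexity and symmetry then give $\Gamma'\subset\Gamma_1$, so $\operatorname{tr}H^T\ge-C$. Step 1 with $N=\Lambda$ yields $|H^T|\le CT$ on $B_r\cap\partial M$.

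Put $q_\alpha=e_\alpha w-e_\alpha w(x_0)$ and
$$Z=Y+T^{-1}\sum_\alpha q_\alpha^2.$$
Adding squares of first derivatives is a familiar device in boundary estimates; compare [JT]. By (5) and (6),
$$|LY|+|Lq_\alpha|\le C(\sqrt{\mathcal TE}+\mathcal T).$$
Since $\nabla_iq_\alpha=H_{i\alpha}+O(1)$, it follows that $L\sum q_\alpha^2\ge E-C\mathcal T$. Therefore
$$LZ\ge E/T-C\sqrt{\mathcal TE}-C\mathcal T\ge-CT\mathcal T.\tag{9}$$
On $B_r\cap\partial M$ we have $|q_\alpha|\le CT|x|$. Also $Z\le C$ everywhere, and $Tr^2\ge1$. Hence $Z\le C_1T|x|^2$ on the whole boundary of the half-ball $B_r$.

By (3), there are uniform constants $N_0,\epsilon_0>0$ with
$$\Pi+u_\nu g+2N_0\,dx_n^2-2\epsilon_0g\in\Gamma\quad\text{at }x_0.$$
Let $b=x_n-N_0x_n^2$, which is nonnegative on $B_r$ for small $r$. Then
$$-Lb=F^{ij}\Big[(1-2N_0x_n)\big(\Pi+\tfrac{w_n}wg\big)+2N_0\,dx_n^2\Big]_{ij}.$$
Where $Z>0$ we have $Y\ge-C/T$, so $w_n/w\ge u_\nu(x_0)-Cr$. At such points, (4) gives $-Lb\ge\epsilon_0\mathcal T$ if $r$ is small.

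By (9), for large $C_2$ the function $Z-C_1T|x|^2-C_2Tb$ has no positive interior maximum. It is therefore nonpositive. It vanishes at $x_0$, so its normal derivative there is nonpositive. This proves the claim.

Now suppose $\Gamma'=\mathbb R^{n-1}$. Then $(-1,\dots,-1,N_0)\in\Gamma$ for some $N_0$, so $F^{nn}\ge c\mathcal T$. Also $|LY|\le CT^2\mathcal T$. On $B_r\cap\{x_n<(C_2T)^{-1}\}$, the function $b=1-e^{-C_2Tx_n}$ satisfies $Lb\le-cC_2^2T^2\mathcal T$ when $C_2$ is large. The maximum principle, applied there to $Y-C_1r^{-2}|x|^2-C_1b$, proves the claim.

**Step 3.** Fix a small ball $B_R(y)\Subset\mathcal O$ and put $\delta=R-d(y,\cdot)$. Let $x_0$ maximize $\delta^2|H|$ in this ball. Set $r=\delta(x_0)/6$ and $\Lambda=1+4|H(x_0)|$. Then $|H|\le\Lambda$ on $B_{3r}(x_0)$.

By Step 2, we may apply Step 1 with $N=\min(\Lambda,CT)$. Together with $\operatorname{tr}H\ge-C$, this gives $\Lambda\le C(r^{-2}+\sqrt\Lambda)$. Hence $r^2\Lambda\le C$. ∎

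## 4. A gradient estimate with Lipschitz boundary data

The boundary condition in (2) is only uniformly Lipschitz when $u$ is large. We therefore need the following variant of the gradient estimates in [JLL, L].

**Lemma 1.** *Let $u\in C^3(\overline{B_r(x_0)})$ with $U\in\Gamma$. Suppose that $\psi:=f(U)$ and $\eta:=u_\nu|_{\partial M}$, regarded as functions of $x$, satisfy*
$$r^2\psi,\ r|\eta|\le K,\qquad r^2|\nabla\psi|,\ r|\nabla^T\eta|\le K(r^{-1}+|\nabla u|).$$
*Then $|\nabla u|(x_0)\le C/r$.*

*Proof.* The hypotheses are invariant under dilation and pass to smaller balls. Take $r=1$. We first prove
$$|\nabla u|(x_0)\le C\omega^2,\qquad\omega=1+\operatorname{osc}u.\tag{10}$$

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(s)=s^2$ for $|s|\le K$ and $\chi''\le2$. Put
$$p=|\nabla u|,\qquad Q=p^2-\chi(u_n),\qquad\gamma(u)=\delta\Big(1+\frac{\sup u-u}{\omega}\Big)^2,$$
where $\delta\le1/32$ is a small constant. Then
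$$\delta\omega^{-2}\le-\gamma'\le4\delta,\qquad\gamma''-2\gamma'^2\ge\delta\omega^{-2}.\tag{11}$$

Consider a maximum point of $\zeta^2e^{\gamma(u)+\beta x_n}Q$. We may assume that $p$ is large there. On $\partial M$ we have $\partial_nQ=\partial_n|\nabla^Tu|^2=O(p^2)$. So the maximum is interior if $\beta$ is a large fixed constant.

Let $H=\nabla^2u$, $X=F^{ij}u_iu_j$, and
$$\mathcal L=F^{ij}(\nabla^2_{ij}+2u_i\nabla_j)-\mathcal T\nabla_{\nabla u}.$$
The equation and its derivative give
$$\mathcal Lu=X-\tfrac12\mathcal Tp^2+O(\mathcal T),\qquad|\mathcal L\nabla u|\le C\mathcal Tp.$$
Let $E$ be as in (5) and $E_n=F^{ij}H_{in}H_{jn}$. Then
$$\mathcal Lp^2\ge2(E+E_n)-C\mathcal Tp^2,\qquad\mathcal L\chi(u_n)\le\chi''E_n+C(p|FH|+\mathcal Tp^2).$$
Use (5) with $J=Cp^2$. It gives $\mathcal LQ\ge E^*-C\mathcal Tp^3$, where $E^*=E+(2-\chi'')E_n$. The derivative tests now yield
$$0\ge\frac{E^*}Q+(\gamma''-2\gamma'^2)X-\gamma'\big(\tfrac12\mathcal Tp^2-X\big)-C\mathcal T\Big(\frac p\zeta+\frac1{\zeta^2}\Big).\tag{12}$$

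To estimate $X$, put $V=\nabla^Tu$ if $u_n\in\operatorname{supp}\chi$, and $V=\nabla u$ otherwise. In both cases $V=\nabla u+O(1)$ and $F^{ij}(HV)_i(HV)_j\le p^2E^*$.

Let $\xi$ be a unit eigenvector for the least eigenvalue $\lambda\le K$ of $U$. The corresponding eigenvalue of $F$ is at least $\mathcal T/n$, and the others are at most $\mathcal T/2$. From the definition of $U$,
$$H(\xi,V)=(\lambda-\tfrac12p^2)\langle\xi,V\rangle+O(p^2).$$
Hence $u_\xi^2\le C+CE^*/(\mathcal Tp^2)$, and so
$$X\le\tfrac12\mathcal Tp^2+C\mathcal T+CE^*/p^2.$$
Insert this and (11) in (12). For small fixed $\delta$ we obtain $\delta\omega^{-2}p^2\le C(p/\zeta+\zeta^{-2})$. This proves (10).

Next, $\operatorname{tr}U>0$ gives $\Delta u\ge\frac{n-2}2|\nabla u|^2-C$. Multiply by the square of a bump function and integrate, using only a lower bound for $u_\nu$. Whenever $B_{2s}$ lies in the domain, we get
$$\int_{B_s}|\nabla u|^2\le Cs^{n-2}.\tag{13}$$

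Let $x_1$ maximize $(1-d(x_0,\cdot))|\nabla u|$. Dilate the ball of radius $(1-d(x_0,x_1))/2$ about $x_1$ to unit size. On it, $|\nabla u|\le2P$, where $P=|\nabla u|(x_1)$ in the new scale.

By (13) and Poincaré's inequality, the means of $u$ on successive dyadic balls differ by at most $C$. Below the scale $1/(2+P)$ we use the gradient bound instead. Thus $\operatorname{osc}_{B_{1/8}(x_1)}u\le C\log(2+P)$. Now (10) gives $P\le C\log^2(2+P)$, so $P\le C$. ∎

## 5. Exclusion of blow-up

Assume the hypotheses of Theorem A. A $C^2$-small conformal change with $u_\nu>0$ lets us assume $\kappa_g\in\Sigma$. For $a\in[0,1]$ consider
$$f(U)=\varphi e^{-2u}+a^2f(A_g),\qquad\mathfrak h(\kappa_g+u_\nu\mathbf 1)=h_0e^{-u}+a\,\mathfrak h(\kappa_g),\tag{$P_a$}$$
with $U\in\Gamma$ and $\kappa_g+u_\nu\mathbf 1\in\Sigma$.

For a symmetric matrix $B$ and $\tau>0$, the equation $\mathfrak h(B+\Theta I)=\tau$ has a unique solution $\Theta(B,\tau)$. By implicit differentiation and (4), $\Theta$ is smooth and globally Lipschitz. Also $\Theta(0,\tau)=\tau$. The boundary condition reads
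$$u_\nu=\Theta\big(\Pi,\,h_0e^{-u}+a\mathfrak h(\kappa_g)\big).$$
For solutions of $(P_a)$, Lemma 1 therefore gives
$$e^u\ge cr\ \text{ on }B_r(x)\quad\Longrightarrow\quad|\nabla u|(x)\le C(c)/r.\tag{14}$$

**Proposition 2.** *There is $C$ such that $u\ge-C$ for every smooth solution of $(P_a)$ and every $a\in[0,1]$.*

Suppose instead that solutions $u_j$ satisfy $\epsilon_j:=\min e^{u_j}\to0$. The metrics $g_j=e^{-2u_j}g$ have $\mathrm{Ric}\ge0$ and positive boundary mean curvature. We pass to subsequences freely. The contradiction will rest on the following fact.

**Lemma 3.** *Let $o\in\partial M$. If a smooth conformal metric on $M\setminus\{o\}$ is isometric to $\overline{\mathbb R^n_+}$, then $(M,g)$ is conformal to $S^n_+$.*

*Proof.* By stereographic projection, some metric $\sigma^{-2}g$ on $M\setminus\{o\}$ is a round hemisphere minus a boundary point. The Einstein condition and its divergence give, for some function $\tau$,
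$$\nabla^2\sigma+\sigma A_g=\tau g,\qquad d\tau=-A_g(\nabla\sigma,\cdot).$$
This is a closed linear first-order system for $(\sigma,d\sigma,\tau)$, with coefficients smooth on $M$. Gronwall's inequality bounds the solution near $o$, and the system then bounds all its derivatives. So $\sigma$ extends smoothly. Since $\int\sigma^{-n}<\infty$, we have $\sigma(o)>0$. Thus $(M,\sigma^{-2}g)$ is the completed hemisphere. ∎

### 5.1. Bubbles

Suppose that $\delta_j=e^{u_j(y_j)}\to0$, and that $e^{u_j}\ge\delta_j/2$ on $B_{R_j\delta_j}(y_j)$ with $R_j\to\infty$. Use the background metric $\delta_j^{-2}g$.

By (14), the functions $u_j-\log\delta_j$ are locally bounded in $C^1$. The background principal curvatures tend to zero and $h_0>0$, so (3) holds locally uniformly. Theorem B and regularity give smooth local convergence. By the Liouville theorem, the limit of $g_j$ is a round sphere minus a point, or a convex spherical cap $\mathcal C$ minus a boundary point $\infty$. We call the limit a *bubble*.

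Apply this at minimum points of $u_j$. The bubble cannot be a sphere. If it were, remove from $M$ the ball of radius $R\epsilon_j$ about the minimum point, with $R$ and $j$ large. In the metric $g_j$, the remaining manifold has $\mathrm{Ric}\ge0$. Both $\partial M$ and the new boundary component are strictly mean convex. Along a shortest geodesic joining them, the sum of the second variations in parallel normal directions is then negative. This is impossible.

So the bubble is a cap. Replace the minimum points by their nearest boundary points $x_j$, and let $x_j\to o\in\partial M$. Put $M^*=M\setminus\{o\}$.

### 5.2. The normalized limit has a pole

Let $c_j$ be the mean of $u_j$. Since $\partial_\nu u_j\ge-h_g$, estimate (13) holds uniformly on all small balls. Hence $u_j-c_j\to u_\infty$ weakly in $H^1(M)$ and almost everywhere.

We have $R_g>0$ and $h_g>0$. So the conformal Laplacian, with its conformal Robin boundary condition, has a positive Green function. It satisfies the standard bounds
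$$\mathcal G(x,y)\asymp d(x,y)^{2-n},\qquad|\nabla_x\mathcal G|\le Cd(x,y)^{1-n}.$$
The functions $v_j=e^{-\frac{n-2}2(u_j-c_j)}$ are supersolutions. Thus $v_j=\int\mathcal G(\cdot,y)\,d\mu_j(y)$ for nonnegative measures $\mu_j$ on $M$. Since $\min v_j\le1$, their masses are bounded. Passing to the limit,
$$v:=e^{-\frac{n-2}2u_\infty}=\alpha\,\mathcal G(\cdot,o)+v',\qquad v'=\int\mathcal G(\cdot,y)\,d\mu'(y),\tag{15}$$
with $\alpha\ge0$, $\mu'\ge0$ and $\mu'(\{o\})=0$. We claim that $\alpha>0$.

In Fermi coordinates centered at a boundary point, put $r=|x|$ and $e=\nabla r/|\nabla r|$. The field $e$ is tangent to $\partial M$. Define
$$\mathcal Dz=\Delta z+(n-2)\nabla^2z(e,e).$$
If $\nabla^\perp$ denotes the part of the gradient orthogonal to $e$, then
$$\mathcal R[z]:=\mathrm{Ric}_{e^{-2z}g}(e,e)=\mathcal Dz-(n-2)|\nabla^\perp z|^2+\mathrm{Ric}_g(e,e).\tag{16}$$

Let $m_z(t)$ be the Euclidean mean of $z$ on the hemisphere $r=e^t$. Put $I_z(t)=m_z(t+1)-m_z(t)$.

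For $t_1+1<t_2$, let $\chi$ be the trapezoidal function that rises from $0$ to $1$ on $[t_1,t_1+1]$ and falls back to $0$ on $[t_2,t_2+1]$. Put $\zeta=r^{2-n}\chi(\log r)$. Since $g$ is Euclidean at the origin,
$$\operatorname{div}\big(\zeta(g^{-1}+(n-2)e\otimes e)\big)=(n-1)r^{1-n}\chi'(\log r)\,\partial_r+O(r^{2-n}).$$
Integration by parts gives, with $b_n=(n-1)|S^{n-1}_+|$,
$$\int_M\zeta\,\mathcal Dz+\int_{\partial M}\zeta z_\nu=b_n\big(I_z(t_2)-I_z(t_1)\big)+O\Big(\int_{\operatorname{supp}\zeta}r^{2-n}|\nabla z|\Big).\tag{17}$$
The error term is a linear functional of $\nabla z$.

Apply (17) to $u_j$, with center $x_j$. By (16), $\mathcal Du_j\ge-C$. By (13), the error is $O(e^{t_2})$. Hence
$$I_{u_j}(t_2)\ge I_{u_j}(t_1)-Ce^{t_2}.$$
Take $t_1=\log(R\epsilon_j)$. By the explicit form of the bubble, $I_{u_j}(t_1)\to2$ as $j\to\infty$ and then $R\to\infty$. Compactness of the trace gives $I_{u_\infty}(t)\ge2-Ce^t$. Summing, $m_{u_\infty}(t)\le2t+C$. By Jensen's inequality, $m_v(\log s)\ge cs^{2-n}$.

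On the other hand, put
$$\beta(s)=\int\min\{1,(s/d(o,y))^{n-2}\}\,d\mu'(y).$$
This function is nondecreasing, satisfies $\beta(2s)\le C\beta(s)$, and tends to $0$ as $s\to0$. The bounds on $\mathcal G$ give $m_{v'}(\log s)\le Cs^{2-n}\beta(s)$. Therefore $\alpha>0$.

### 5.3. Case 1: convex boundary

Here each $g_j$ has strictly convex boundary. Shortest paths are therefore geodesics, and the Laplacian and Bishop–Gromov comparison theorems hold. At a boundary point, the model volume is $\frac12\omega_ns^n$, where $\omega_n$ is the volume of the unit ball. The use of volume comparison in this subject is due to Gursky and Viaclovsky [GV].

**The complement of the bubble shrinks.** In coordinates centered at $x_j$, let $D_j(R)=\{|x|<R\epsilon_j\}$ and $S_j(R)=\{|x|=R\epsilon_j\}$. We claim
$$\lim_{R\to\infty}\limsup_{j\to\infty}\operatorname{diam}_{g_j}\big(M\setminus D_j(R)\big)=0.\tag{18}$$
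For large $j$, the diameter of $S_j(R)$ is $O(1/R)$. If (18) fails, a diagonal sequence gives points $q_j\notin D_j(R_j)$ at distance $\ell_j\ge\ell>0$ from $S_j(R_j)$.

On $D_j(R_j)$, the function $d_{g_j}(q_j,\cdot)-\ell_j$ differs by $o(1)$ from the distance to $S_j(R_j)$. So it converges locally uniformly on the bubble to $d_{\mathcal C}(\infty,\cdot)$. Laplacian comparison gives $\Delta d_{\mathcal C}(\infty,\cdot)\le(n-1)/\ell$ in distributions. This is false near $\infty$, which proves (18).

By (18) and Bishop's inequality, the $g_j$-volume of each compact subset of $M^*$ tends to zero. It follows that $u_j$ is locally bounded below on $M^*$. Otherwise, maximizing $(s-d(y,\cdot))e^{-u_j}$ on some ball $B_s(y)\Subset M^*$ would give points $y_j$ as in §5.1. They would produce a bubble of positive volume in that ball.

By (14), $u_j-c_j\to u_\infty$ locally uniformly on $M^*$, and $u_\infty$ is locally Lipschitz. Since volumes tend to zero, $c_j\to\infty$. Put
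$$\bar g_j=e^{2c_j}g_j,\qquad\bar g=e^{-2u_\infty}g.$$
As $\alpha>0$, we have $\bar g\ge c\,d(o,\cdot)^{-4}g$. So $\bar g$ is complete on $M^*$, and $d_{\bar g_j}\to d_{\bar g}$ locally uniformly.

**Equality in volume comparison.** Fix $q\in\partial M\setminus\{o\}$. By (18),
$$\liminf_j\operatorname{Vol}B_{g_j}(q,s)\ge\operatorname{Vol}B_{\mathcal C}(\infty,s).$$
The right side is $(\frac12+o(1))\omega_ns^n$ as $s\to0$. Since $c_j\to\infty$, Bishop–Gromov monotonicity gives
$$\operatorname{Vol}B_{\bar g_j}(q,s)\to\tfrac12\omega_ns^n\quad\text{for every }s>0.\tag{19}$$

Let $\rho_j=\frac12d_{\bar g_j}(q,\cdot)^2$. Integration in polar coordinates shows that
$$\lambda_j(\zeta):=\int_M\big(n\zeta+\langle\nabla\rho_j,\nabla\zeta\rangle_{\bar g_j}\big)\,dV_{\bar g_j}\ge0$$
for every Lipschitz $\zeta\ge0$. Here $\zeta$ need not vanish on $\partial M$, because the endpoint term on each ray is nonnegative.

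For $\zeta=(s^2/2-\rho_j)_+$, the integrand depends only on the distance to $q$. By (19), $\lambda_j(\zeta)$ tends to its Euclidean value, which is zero. By positivity, $\lambda_j\to0$ on all Lipschitz functions with compact support in $M^*$.

Thus $\rho=\frac12\bar r^2$, where $\bar r=d_{\bar g}(q,\cdot)$, is a weak solution of
$$\Delta_{\bar g}\rho=n,\qquad\partial_\nu\rho=0.\tag{20}$$

**Regularity and rigidity.** We have $|\nabla\bar r|_{\bar g}=1$ almost everywhere. Testing (20) with $\bar r^{-n}\zeta$ shows that $\log\bar r$ is weakly $n$-harmonic on $M^*\setminus\{q\}$, with zero Neumann data. This equation is conformally invariant, so it also holds for the *smooth* metric $g$.

The gradient of $\log\bar r$ is locally bounded above and away from zero. The equation is therefore uniformly elliptic, and De Giorgi–Nash and Schauder theory make $\bar r$ smooth up to the boundary away from $q$. Hence $e^{-u_\infty}=|\nabla\bar r|_g$ is smooth there. Using a second point $q$, we see that $\bar g$ is smooth on $M^*$. By (20), so is $\rho$.

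Formula (16) holds for any unit field $e$ and is concave in $z$. So the inequality $\mathrm{Ric}\ge0$ passes to $\bar g$. Since $|\nabla\rho|^2=2\rho$, Bochner's formula in the metric $\bar g$ gives
$$n=|\nabla^2\rho|^2+\mathrm{Ric}(\nabla\rho,\nabla\rho).$$
With (20), this forces $\nabla^2\rho=\bar g$.

The field $\nabla\rho$ is complete and tangent to the boundary. Its flow consists of homotheties fixing $q$. So $(M^*,\bar g)$ is isometric to its tangent half-space at $q$. By Lemma 3, this contradicts our hypothesis.

### 5.4. Case 2: dimensions three and four

Volume comparison is unavailable when the boundary is only mean convex. We compare instead with the metric
$$g_G=(\alpha\mathcal G(\cdot,o))^{4/(n-2)}g,$$
which is scalar-flat and has minimal boundary.

Write $e^{2c_j}g_j=e^{2\phi_j}g_G$. Then $\partial_\nu\phi_j\le0$, and $\phi_j$ converges weakly in $H^1_{\rm loc}(M^*)$ to
$$\phi=\tfrac2{n-2}\log\Big(1+\frac{v'}{\alpha\mathcal G(\cdot,o)}\Big).$$

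Use coordinates centered at $o$. On $r=s$, the quotient $v'/\mathcal G(\cdot,o)$ is at least $c\beta(s)$ pointwise, and its mean is at most $C\beta(s)$. The kernel bounds also give
$$\int_{s/2<r<s}(|\nabla v'|+v'/s)\le Cs\beta(s).$$
Since $\beta$ is nondecreasing, we obtain
$$m_\phi(\log s)\asymp\beta(s),\qquad\int_{r<s}r^{2-n}|\nabla\phi|\le Cs\beta(s).\tag{21}$$
These estimates hold in the Fermi coordinates of any smooth conformal metric.

We now normalize the background metric as in [E, M], keeping $g_G$ and $\phi$ fixed. Choose successively the boundary values of the conformal factor, its normal derivative, and its second normal derivative at $o$. With $\pi=\Pi(o)$, we can arrange
$$\mathrm{Ric}^{\partial M}(o)=0,\qquad h_g=0,\qquad\mathrm{Ric}(\nu,\nu)(o)=-|\pi|^2.$$
Since $\dim\partial M\le3$, the whole curvature tensor of $\partial M$ vanishes at $o$. The Gauss and Riccati equations give $R_g(o)=-|\pi|^2$, $\det g=1+O(r^3)$, and
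$$g^{\alpha\beta}=\delta_{\alpha\beta}+k_1^{\alpha\beta}+k_2^{\alpha\beta}+O(r^3),$$
where
$$k_1=2x_n\pi,\qquad k_2^{\alpha\beta}=2\nabla_\gamma\Pi_{\alpha\beta}\,x_\gamma x_n+\big(R_{\alpha n\beta n}+3(\pi^2)_{\alpha\beta}\big)x_n^2.$$
Write $g_G=e^{-2u_G}g$.

**Lemma 4.** *We have $|\nabla^\perp u_G|\le C$ near $o$. For all small $r$,*
$$\int_{S^{n-1}_+}\big(\mathcal R[u_G]\sqrt{\det g}\big)(r\theta)\,d\theta<0.$$

Assume this for the moment. Since $\mathcal R[u_G-\phi_j]\ge0$, formula (16) gives
$$\mathcal D\phi_j\le\mathcal R[u_G]+2(n-2)\langle\nabla^\perp u_G,\nabla\phi_j\rangle.$$
Insert this in (17) and let $j\to\infty$. Then estimate the errors by (21). We get
$$b_n\big(I_\phi(t_2)-I_\phi(t_1)\big)\le\int\zeta\,\mathcal R[u_G]+Ce^{t_2}m_\phi(t_2).$$
Let $t_1\to-\infty$. Then $I_\phi(t_1)\to0$, and by Lemma 4 the integral stays below a negative number. So for all sufficiently negative $t$,
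$$0\le m_\phi(t+1)<(1+Ce^t)\,m_\phi(t).$$
Iteration gives $m_\phi(t)\le C\,m_\phi(t-l)$ for all $l\in\mathbb N$. The right side tends to $0$ as $l\to\infty$. Hence $m_\phi(t)=0$, contradicting the strict inequality. This proves Proposition 2, once Lemma 4 is established.

### 5.5. Proof of Lemma 4

Let $G$ be the constant multiple of $e^{-(n-2)u_G/2}$ with $G\sim G_0:=r^{2-n}$. It satisfies $\partial_nG=0$ on the boundary. We expand $G$ by solving Neumann problems on $S^{n-1}_+$.

Once the terms through degree zero are subtracted, the remainder has zero Neumann data and source $O(r^{-1}|\log r|)$. By $W^{2,s}$ estimates for $s<n$ and scaled Schauder estimates, the remainder is a constant plus $O_2(r^{1/2})$. The notation $O_2$ includes the corresponding bounds on two derivatives. The bound on $\nabla^\perp u_G$ is immediate from the expansions below.

Write $\langle\cdot\rangle$ for the mean over the unit hemisphere. It suffices to prove the next two claims.

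**Claim 5.** *If $n=3$, or if $n=4$ and $\pi=0$, then $\langle\mathcal R[u_G](r\,\cdot)\rangle=-cr^{n-4}+o(r^{n-4})$ with $c>0$.*

Here $g^{-1}=\delta+k+O(r^{n-1})$, where $k=k_{n-2}$. By our normalization, the average of the tensor field $k$ under $O(n-1)$ is zero. We obtain
$$G=r^{2-n}+b(\theta)+O_2(r^{1/2}),\qquad\Delta b=-\partial_\alpha(k^{\alpha\beta}\partial_\beta G_0),$$
with zero Neumann data for $b$. The $O(n-1)$-average of $b$ is therefore a constant $b_0$.

In the coordinates $z=x/|x|^2$, the metric $G^{4/(n-2)}g$ equals $\delta+O_2(|z|^{2-n})$ near infinity in a half-space. We apply the positive mass theorem of [ABL]:

> In dimensions $3\le n\le7$, a manifold asymptotic to a Euclidean half-space at a rate greater than $(n-2)/2$, with integrable $R\ge0$ and $h\ge0$, has nonnegative mass. The mass is zero only for the half-space.

The mass is a limit of flux integrals that are linear in the metric perturbation. So it is a linear $O(n-1)$-invariant function of $(k,b)$. By averaging, it equals its value at $(0,b_0)$, which is a positive multiple of $b_0$. Lemma 3 now gives $b_0>0$.

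If $M$ is not orientable, apply the theorem on the orientation cover. There $G$ lifts to a sum of two positive Green functions, so again $b_0>0$.

By (16), $\mathcal R[u_G]=r^{n-4}\ell(\theta)+o(r^{n-4})$, where $\ell$ is linear and equivariant in $(k,b)$. Its mean can likewise be computed at $(0,b_0)$. In that case the metric is flat, $\mathcal D=(n-1)r^{-2}(r\partial_r)^2$ on radial functions, and
$$u_G=\text{const}+2\log r-\tfrac2{n-2}b_0r^{n-2}+\cdots.$$
Thus $\langle\ell\rangle=-2(n-1)(n-2)b_0<0$.

**Claim 6.** *If $n=4$ and $\pi\ne0$, then $\langle\mathcal R[u_G](r\,\cdot)\rangle=-12B\log(1/r)+O(1)$ with $B>0$.*

Expand $\Delta_g-R_g/6=\Delta+D_1+D_2+\cdots$, where
$$D_1=\partial_\alpha k_1^{\alpha\beta}\partial_\beta,\qquad D_2=\partial_\alpha k_2^{\alpha\beta}\partial_\beta+|\pi|^2/6.$$
Let $P=x_n\pi(x',x')$, a harmonic cubic. Then $D_1G_0=16Pr^{-6}$. Hence
$$G=G_0+G_1+B\log(1/r)+O_2(1),\qquad G_1=r^{-1}b_1(\theta).$$
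Here $(1-\Delta_{S^3})b_1=16P$ with zero Neumann data. Solvability at the next order requires
$$2B=\langle G_0D_1G_1+G_0D_2G_0\rangle.$$

If a vector field is homogeneous of degree $-3$ and tangent to the boundary, its divergence has mean zero on the hemisphere. We may therefore integrate by parts in this formula. Using $\langle x_n^2x_\alpha x_\beta\rangle=\delta_{\alpha\beta}/24$, we find
$$\langle G_0D_1G_1\rangle=\langle G_1D_1G_0\rangle=16\langle b_1P\rangle,$$
$$\langle G_0D_2G_0\rangle=-4\langle k_2(x',x')\rangle+\tfrac16|\pi|^2=-\tfrac16|\pi|^2.$$

Let $\mathcal E(y,z)=\langle\nabla y\cdot\nabla z+yz\rangle$ on the hemisphere. We have $\langle P^2\rangle=|\pi|^2/96$ and $-\Delta_{S^3}P=15P$, and $P$ vanishes on the equator. Thus
$$\mathcal E(b_1,b_1)=16\langle b_1P\rangle,\qquad\mathcal E(b_1,P)=\mathcal E(P,P)=\tfrac16|\pi|^2.$$
It follows that $2B=\mathcal E(b_1-P,b_1-P)$. This is positive, because $P$ does not satisfy the Neumann condition.

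Finally,
$$u_G=\text{const}+2\log r-rb_1-Br^2\log(1/r)+O_2(r^2).$$
By (16), $\mathcal R[u_G]=r^{-1}\ell(\theta)-12B\log(1/r)+O(1)$. Here $\ell$ is linear and equivariant in the trace-free tensor $\pi$, so $\langle\ell\rangle=0$. This proves Claim 6 and Lemma 4. ∎

## 6. Proof of Theorem A

Let $\bar u$ denote the mean of $u$ on $M$. For $t\in[0,1]$ put $a=(1-t)e^{-\bar u}$, and consider
$$f(U)=t^2\varphi e^{-2u}+a^2f(A_g),\qquad\mathfrak h(\kappa_g+u_\nu\mathbf 1)=th_0e^{-u}+a\,\mathfrak h(\kappa_g).\tag{22}$$
We work in the open subset of $C^{2,1/2}(M)$ where $U\in\Gamma$ and $\kappa_g+u_\nu\mathbf 1\in\Sigma$. Solutions are smooth. At $t=1$ the problem is (2).

**Compactness.** At a maximum point of $u$, either the point is interior and $U\le A_g$, or it lies on the boundary and $u_\nu\le0$. In both cases $a\le1$ and $te^{-\max u}\le C$. Since $(1-t)e^{-\max u}\le a$, we get $\max u\ge-C$. At a minimum point, the reverse inequalities and $a\le e^{-\min u}$ give $\min u\le C$.

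For $t>0$, the function $u-\log t$ solves $(P_a)$. Proposition 2 gives $te^{-u}\le C$, and this bound is trivial for $t=0$. Lemma 1 then gives $|\nabla u|\le C$. Hence $|u|\le C$.

Both right sides of (22) now lie between positive constants. So $\kappa_g+u_\nu\mathbf 1$ stays in a compact subset of $\Sigma\subset\Gamma'$. By Theorem B and regularity, the set of solutions $(t,u)$ is compact in $[0,1]\times C^\infty(M)$.

**The problem at $t=0$.** The maximum and minimum tests give $a=1$. Thus $f(U)=f(A_g)$, $u_\nu=0$ and $\bar u=0$. The strong maximum principle and Hopf's lemma give $u=0$.

The linearization at this solution is
$$\phi\mapsto\big(F^{ij}\nabla^2_{ij}\phi+2f(A_g)\bar\phi,\ \ c(x)\phi_\nu+\mathfrak h(\kappa_g)\bar\phi\big),\qquad c>0.$$
An element of its kernel has no minimum if $\bar\phi>0$, and no maximum if $\bar\phi<0$. So $\bar\phi=0$, and then $\phi=0$.

**Degree.** Problem (22) defines a smooth family of Fredholm maps of index zero into $C^{1/2}(M)\times C^{1,1/2}(\partial M)$. Indeed, each linearization is a finite-rank perturbation of an elliptic oblique derivative problem.

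Fredholm maps are locally proper. So the family is proper on a closed neighbourhood of its compact zero set. Smale's degree mod 2 [S] is therefore defined and independent of $t$. It equals one at $t=0$, so there is a solution at $t=1$. ∎

**Remark 7.** For the $\sigma_2$ equation, part (c) of the Corollary extends to $h_0\ge0$ by means of [CW, Theorem 1.1]. That theorem gives the local boundary Hessian estimate for $\sigma_2$ with positive right side and nonnegative prescribed mean curvature. Solve (1) with $h_0+1/j$ in place of $h_0$. In the compactness proof for Case 2, a positive lower bound for $h_0$ was used only to apply Theorem B. Using their estimate in its place, a subsequence of these solutions converges smoothly.

## 7. Proof of Theorem C

We use the identity
$$U^T=\bar\nabla^2u+\bar du\otimes\bar du-\tfrac12|\bar\nabla u|^2g^T+A_g^T-u_\nu\Pi-\tfrac12u_\nu^2g^T,\tag{23}$$
where bars denote intrinsic derivatives on $\partial M$.

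### Part (a)

Let $M$ be the closed tube of small radius $s$ about a totally geodesic $S^{n-2}\subset S^n$. Then
$$A_g=\tfrac12g,\qquad\kappa_g=(\cot s,-\tan s,\dots,-\tan s),\qquad h_g>0.$$
Put $z(\tau)=\frac12(1-\tau^2)\mathbf 1-\tau\kappa_g$ and $m=n-1$. As $s\to0$,
$$ms^2z(-h_g)\to(1,0,\dots,0)-\tfrac1{2m}\mathbf 1.$$
The limit has $\sigma_1=\frac12$ and squared norm $1-\frac3{4m}>\frac14$. So it has $\sigma_2<0$. Fix $s$ with $\sigma_2(z(-h_g))<0$.

Let $u$ solve (1), and let $q$ be a maximum point of $u|_{\partial M}$. We have $U^T\in\Gamma'\subset\Gamma_2$, so (23) gives $z(u_\nu(q))\in\Gamma_2$. Since $u_\nu=h_0e^{-u}-h_g$, it follows that
$$|h_0(q)|\,e^{-u(q)}\ge c>0.\tag{24}$$

By concavity, $f\le\sigma_1/n$. So $v=e^{-(n-2)u/2}$ satisfies
$$-\Delta v+\tfrac{n(n-2)}4v\ge c\,v^{\frac{n+2}{n-2}}.$$
Testing with the first Dirichlet eigenfunction gives $\min_Mv\le C$. Since $v\ge v(q)$ on $\partial M$, comparison with the homogeneous linear equation gives $\min_Mv\ge cv(q)$. Thus $e^{-u(q)}\le C$, independently of $h_0$. This contradicts (24) when $\max|h_0|$ is small.

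### Part (b)

Take a Euclidean domain with analytic boundary and $\kappa_g(0)=\kappa^0$. Use Fermi coordinates $(y,x_n)$.

The set of $\mu\in\partial\Gamma_{k-1}$ with $\mu-\kappa^0$ in the positive cone is nonempty and relatively open. Since $\sigma_{k-1}$ is square-free, we can choose such a $\mu$ with $D\sigma_{k-1}(\mu)\ne0$. This gradient has nonnegative entries, so $\sigma_{k-2}(\mu)>0$. Euler's identity and Newton's inequality give
$$D\sigma_{k-1}(\mu)\cdot\kappa^0<0,\qquad\sigma_k(\mu)\le0.\tag{25}$$

By the Cauchy–Kovalevskaya theorem, there is an analytic $\phi(y)$ with $\phi(0)=0$, $d\phi(0)=0$ and $D^2\phi(0)=\operatorname{diag}\mu$, such that
$$\sigma_{k-1}(B)\equiv0,\qquad B:=\bar\nabla^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g^T.$$

We construct $u$ through its partial Legendre transform $v(y,p)=x_np-u$, where $p=u_n$ and $x_n=v_p$. In these variables,
$$U=V+\frac{\omega\otimes\omega}{v_{pp}},\qquad\omega=dx_n-v_{p\alpha}\,dy^\alpha,$$
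with $V$ analytic in $(y,p,Dv,D_y^2v)$. Since $\sigma_k$ is affine along rank-one directions, the equation becomes
$$v_{pp}=\frac{\sigma_k^{ij}(V)\,\omega_i\omega_j}{e^{-2k(pv_p-v)}-\sigma_k(V)}.\tag{26}$$

Prescribe $v=-\phi$ and $v_p=0$ on $p=\epsilon$. At $y=0$, $\epsilon=0$ the denominator is $1-\sigma_k(\mu)\ge1$. So the Cauchy–Kovalevskaya theorem gives a solution $v^\epsilon(y,p)$, analytic in $(y,p,\epsilon)$ near the origin.

By (23), the numerator in (26) on $p=\epsilon$ equals $\sigma_{k-1}(B-\epsilon\Pi-\frac12\epsilon^2g^T)$. By (25),
$$v^\epsilon_{pp}(y,\epsilon)=\epsilon\,c(y,\epsilon),\qquad c(0,0)>0.$$
For $\epsilon=0$ we have $v^0=-\phi+O(p^3)$. Then (26) gives $v^0_{ppp}(0,0)=c(0,0)$. Hence $v^\epsilon_{ppp}\ge c_1>0$ on a fixed neighbourhood.

For small $\epsilon>0$, the map $p\mapsto v_p^\epsilon(y,p)$ is therefore a diffeomorphism from $[\epsilon,p_0]$ onto an interval containing a fixed $[0,c_2]$. The inverse transform gives solutions $u^\epsilon$ on a fixed neighbourhood. They are bounded in $C^1$ and satisfy
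$$u^\epsilon_\nu=\epsilon,\qquad u^\epsilon_{\nu\nu}(0)=\frac1{\epsilon\,c(0,\epsilon)}\to\infty.$$

It remains to check that $U\in\Gamma_k$. At the origin, $U^T$ has eigenvalues $\mu-\epsilon\kappa^0-\frac12\epsilon^2\mathbf 1\in\Gamma_{k-1}$. So $U+s\,dx_n^2$ lies in $\Gamma_k$ for large $s$, and has $\sigma_k>0$ for all $s\ge0$. Thus $U(0)\in\Gamma_k$. Since $\sigma_k(U)>0$ everywhere, connectedness gives $U\in\Gamma_k$ throughout. ∎
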